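\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Separating Quarks And Leptons By Gauging $B-L$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Coulthurst, McDonald and McKellar showed that symmetries can force quarks and leptons apart in an extra dimension, and so suppress proton decay. Their construction needs leptonic colour, left-right symmetry and a family symmetry. We show that with a second, short extra dimension gauged $B-L$ is enough. For one of the two chirality assignments of the six dimensional standard model, the observed spectrum selects a unique gauge background on $T^2/Z_2$. It places every quark at one end of the long dimension and every lepton two thirds of the way along it, with no localising scalar and no adjustable coupling. We prove that at each order of perturbation theory all baryon number violating amplitudes are bounded by a power of the aspect ratio $t$ times $e^{-\pi t/3}$, even in the presence of light bulk fermions. This exponent is attained.
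\end{abstract}

\maketitle

Extra dimensions allow the fundamental scale to lie far below the Planck scale~\cite{ADD}. Any theory of this kind must explain the longevity of the proton. The limit of $2.4\times10^{34}$ years on $p\rightarrow e^+\pi^0$~\cite{SK} requires the standard model (SM) operator $QQQL$ to be suppressed by a scale of order $10^{16}$~GeV, which a low cut-off $\Lambda$ cannot supply.

Arkani-Hamed and Schmaltz (AS)~\cite{AS} obtained the missing factor from the small overlap of quarks and leptons placed at different points of a fifth dimension. On an $S^1/Z_2$ orbifold, a fermion coupled to a kinked bulk scalar $\Sigma$ moves to one boundary or the other according to the sign of its Yukawa coupling~\cite{kink}. The mechanism therefore needs the right sign for every multiplet of every generation. It also needs the postulate that no light delocalised fermion exists~\cite{AS}, and it leaves $n$--$\bar n$ oscillations unsuppressed~\cite{NS}.

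AS speculated that a vacuum expectation value (VEV) in the $B-L$ direction might arrange the fermions. Coulthurst, McDonald and McKellar (CMM)~\cite{CMM} pointed out that this leaves signs undetermined. They fixed the signs by a discrete symmetry $Z_3^f\otimes Z_2^{LR}\otimes Z_2^{QL}$, which relates the generations, the two chiralities, and quarks to leptons. Their gauge group is
\begin{eqnarray}
[SU(3)]^2\otimes[SU(2)]^2\otimes[U(1)]^3 .\label{cmm}
\end{eqnarray}
It has 25 generators and requires 24 fermions per generation. Later five dimensional models which keep part of this symmetry again involve choices of Yukawa couplings~\cite{QL,QLLR}.

Within that framework a larger non-abelian group cannot be avoided. Suppose that the non-abelian part of the gauge group is just $SU_c(3)\otimes SU_L(2)$, and let $h$ be the Yukawa matrix of the singlet $\Sigma$. An internal symmetry maps the gauge group to itself and so preserves the colour Casimir. The projector $\Pi$ onto colour singlets thus commutes with every such symmetry, and with $h$. Hence $h(1-2\Pi)$ is allowed whenever $h$ is. If one of these matrices separates quarks from leptons, the other puts them together.

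In this note we show that six dimensional Lorentz invariance removes the obstruction. Our assumptions are that $(a)$ the SM with gauged $B-L$ propagates in six dimensions, with identical generations in which the quark and lepton doublets have opposite chirality, $(b)$ the extra dimensions form a flat $T^2/Z_2$ orbifold whose identifications involve only Lorentz and gauge transformations, and $(c)$ the zero modes are the gauge bosons of the full group, a Higgs doublet and three chiral generations. From these we derive the position of every quark and lepton. The gauge group has 13 generators, there are 16 fermions per generation, and no discrete symmetry is imposed. We then bound baryon number violation to all orders. The price is a sixth dimension and the antisymmetric tensor which cancels its anomalies.

The ingredients have been studied before. Dobrescu and Poppitz~\cite{DP} showed that cancellation of the irreducible anomalies requires a singlet neutrino and leaves two chirality assignments, of which $(a)$ is one. Our gauge group appears in~\cite{MP}. That work and~\cite{ADPY} protect the proton by an exact selection rule, inherited from the rotational symmetry of a square orbifold without flux. Zero modes in a magnetic field are known on the torus~\cite{CIM} and on $T^2/Z_2$~\cite{AKO}. Flux has been applied to proton decay through unified gauge bosons~\cite{HK,HU,BP}, where Hebecker and Unwin~\cite{HU} stressed the role of a thin torus and of the higher Landau levels. The new results here are that the SM spectrum forces a flux which separates quarks from leptons, and the bound (\ref{bound}) below.

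We write the gauge group as
\begin{eqnarray}
SU_c(3)\otimes SU_L(2)\otimes U_r(1)\otimes U_X(1),\label{group}
\end{eqnarray}
where $X=3(B-L)$ and hypercharge is $Y=(X+3r)/6$. There are $n_g$ copies of the six dimensional Weyl fermions
\begin{align}
Q_+&\sim(3,2,0,1), & L_-&\sim(1,2,0,-3),\nonumber\\
U_-&\sim(3,1,1,1), & N_+&\sim(1,1,1,-3),\nonumber\\
D_-&\sim(3,1,-1,1), & E_+&\sim(1,1,-1,-3),\label{fields}
\end{align}
and a bulk Higgs field $H\sim(1,2,1,0)$. The subscripts are six dimensional chiralities. Each fermion $F$ has components $F^\uparrow$ and $F^\downarrow$ with spin $\pm1/2$ in the extra plane. In four dimensions $F^\uparrow_+$ and $F^\downarrow_-$ are left-handed, while $F^\downarrow_+$ and $F^\uparrow_-$ are right-handed. Assumption $(c)$ thus says that each quark field has $\nu$ zero modes of type $\uparrow$ and each lepton field has $\nu$ zero modes of type $\downarrow$, with $\nu n_g=3$.

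Our first result is the following. \emph{Assumptions $(a)$--$(c)$ require $n_g=3$, and up to translations and gauge transformations they admit exactly one background solving the gauge field equations. It has one unit of $U_X(1)$ flux through the torus and no other flux.}

To prove this, note that the background leaves (\ref{group}) unbroken, so its field strength and its twists are central. The centres of $SU_c(3)$ and $SU_L(2)$ act as $e^{2\pi iX/3}$ and $e^{i\pi(X+r)}$, so only the abelian factors need be considered. Their field strengths are constant by Maxwell's equations. A field with charges $(r,X)$ sees $M=mX+m'r$ flux quanta on the torus.

The orbifold group is generated by rotations through $\pi$ about the four fixed points, $a=1,\ldots,4$. At the point $a$ the rotation is accompanied by a gauge transformation $e^{i(\alpha_aX+\beta_ar)}$. A zero mode of $H$ is covariantly constant, which requires $m'=0$ and $e^{i\beta_a}=1$. The parity of $F^\uparrow$ at the point $a$ is then $ie^{i\alpha_aX}$, and that of $F^\downarrow$ is the opposite. Parities must equal $\pm1$. For quarks this gives
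\begin{eqnarray}
\eta_a\equiv ie^{i\alpha_a}=\pm1,\qquad e^{4i\alpha_a}=1.\label{parity}
\end{eqnarray}
The $X$ charges of quarks and leptons differ by four. Every $F^\uparrow$ therefore has the same parities $\eta_a$.

For $M>0$ there are no $\downarrow$ zero modes, and the number of $\uparrow$ zero modes is $1+(M-V)/2$, where $V$ counts the fixed points at which $F^\uparrow$ is odd~\cite{AKO,STT}. For $M<0$ the two components exchange roles, and for $M=0$ only constant modes occur. In all three cases
\begin{eqnarray}
n_\uparrow-n_\downarrow=\frac{M}{2}+\sigma,\qquad
\sigma=\frac14\sum_a\eta_a .\label{index}
\end{eqnarray}
Applying this to the quarks and to the leptons gives
\begin{eqnarray}
\frac{m}{2}+\sigma=\nu,\qquad -\frac{3m}{2}+\sigma=-\nu ,\label{two}
\end{eqnarray}
so that $m=\nu$ and $\sigma=\nu/2$. Since $\sigma\le1$ and $\nu$ divides three, we have $\nu=m=1$ and $n_g=3$. Exactly one of the $\eta_a$ is negative, and a translation by a half period moves it to any chosen fixed point. Two backgrounds with the same flux and parities differ by a flat connection with trivial holonomy on all four generators, which is pure gauge. This proves uniqueness.

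We establish existence by writing the background down. Take a rectangular torus with radii $R$ and $tR$, where $t\ge1$, and set $R=1$. Let $\theta\sim\theta+2\pi$ label the short circle and $y\sim y+1$ the long one, with proper distance $z=2\pi ty$. The orbifold is the region $0\le y\le1/2$. The covariant derivative is $\mathcal D=\partial-iXA$ with $A=y\,d\theta$, and the fields obey
\begin{eqnarray}
\phi(\theta,y)=\pm\phi(-\theta,-y)=\pm e^{iX\theta}\phi(-\theta,1-y).\label{bc}
\end{eqnarray}
The upper signs hold for $F^\uparrow$, $H$ and the four dimensional gauge fields. The lower signs hold for $F^\downarrow$ and the fluctuations of the internal gauge fields. Both identifications preserve $\mathcal D$. As the fermions have odd $X$, the parity $\eta_a$ is negative only at $(\theta,y)=(\pi,1/2)$, as required.

A mode $e^{in\theta}u(y)$ carries the gauge invariant momentum
\begin{eqnarray}
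k(y)=n-Xy\label{k}
\end{eqnarray}
round the short circle. The zero mode equations are $(\partial_z-k)u=0$ for $F^\uparrow$ and $(\partial_z+k)u=0$ for $F^\downarrow$. Their normalisable solutions are Gaussians centred at $y=n/X$. Imposing (\ref{bc}) leaves one profile for all quarks and one for all leptons,
\begin{eqnarray}
\psi_q&=&\mathcal N_q\sum_{j\in\mathbb Z}e^{ij\theta}\,e^{-\pi t(y-j)^2},\nonumber\\
\psi_l&=&\mathcal N_l\sum_{j\in\mathbb Z}\chi_j\,e^{-ij\theta}\,e^{-3\pi t(y-j/3)^2}.\label{modes}
\end{eqnarray}
For the leptons (\ref{bc}) reads $\chi_{-j}=\chi_{3-j}=-\chi_j$, so $\chi_j=0,1,-1$ for $j\equiv0,1,2$ modulo 3. Normalisation on the orbifold gives $\mathcal N_q^{-2}=\pi^2\sqrt{2t}$ and $\mathcal N_l^{-2}=4\pi^2\sqrt{t/6}$.

On the torus a lepton has three Gaussians, one of which coincides with the quarks. The orbifold projection removes that one. In the physical region $0\le y\le1/2$ we are left with
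\begin{eqnarray}
y_{\rm quark}=0,\qquad y_{\rm lepton}=\frac13,\label{positions}
\end{eqnarray}
for every generation and both chiralities. In five dimensional language $A_\theta$ plays the part of $\Sigma$, and Lorentz invariance ties its Yukawa couplings to the charges $X$. Doublets and singlets have identical profiles and the Higgs zero mode is flat, so the SM Yukawa couplings are not exponentially suppressed. No symmetry relates quark masses to lepton masses.

The reducible anomalies must still be cancelled. In a flux background the Green-Schwarz mechanism can make an abelian gauge boson massive~\cite{BDRS}, so we must also check that hypercharge survives. Let $f$ and $v$ be the $U_X(1)$ and $U_r(1)$ field strengths divided by $2\pi$, and let $\pm w$ be the Chern roots of a weak doublet. Let $c_2$ be the second Chern class of a colour triplet and $\hat A=1-p_1/24+\ldots$ the Dirac genus. The Chern character of one generation, weighted by chirality, is the product $\mathcal W\mathcal V$ of
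\begin{eqnarray}
\mathcal W&=&2\cosh w-2\cosh v\nonumber\\
&=&(w^2-v^2)\left[1+\tfrac1{12}(w^2+v^2)+\ldots\right],\nonumber\\
\mathcal V&=&e^{f}\,{\rm ch}(3)-e^{-3f}\nonumber\\
&=&2+6f-c_2-3f^2+\ldots\;.
\end{eqnarray}
The bulk anomaly is the eight-form part of $\hat A\mathcal W\mathcal V$. The anomaly at the fixed point $a$ is $\eta_a/4$ times its six-form part~\cite{local}. With $\delta_a$ the delta function two-form of that point, the total for three generations is $3(w^2-v^2)\wedge Z$, where
\begin{eqnarray}
Z=\frac{w^2+v^2}{6}-\frac{p_1}{12}-c_2-3f^2+\frac32 f\sum_a\eta_a\delta_a .
\end{eqnarray}
A single two-form $\mathcal B$ thus cancels the bulk and localised anomalies together. Its Bianchi identity has the source $w^2-v^2$, and it couples as $\mathcal B\wedge Z$.

The source contains no background flux and so generates no gauge boson mass. The coupling could generate one through the integral of $Z$ over the orbifold. However the background $f$ integrates to $1/2$ and $\sum_a\eta_a=2$, so this integral is $(-3+3)f=0$. Both abelian bosons stay massless. The global anomaly condition of~\cite{DP}, that the net number of chiral doublets be a multiple of six, also holds, since $3(3-1)=6$. The group (\ref{group}) may now be broken to that of the SM by a scalar confined to a fixed point. One with $(r,X)=(-4,12)$ will do, as it has $Y=0$ and is invariant under the twists (\ref{parity}).

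We turn to proton decay. A small overlap of zero modes is not sufficient, because massive lepton modes are present at $y=0$ and can be exchanged. We therefore consider arbitrary Feynman graphs about the background (\ref{bc}). We admit every local gauge invariant interaction, both at the fixed points and, with constant coefficients, in the bulk. We also admit extra bulk scalars and spinors of integer $X$ and of any mass, provided they have no VEV. For now $U_X(1)$ is broken only at $y=1/2$, by VEVs of any charge.

We work in Feynman gauge with a proper time cut-off. The propagator of a bulk field at Euclidean four-momentum $q$ is
\begin{eqnarray}
\int_{1/\Lambda^2}^\infty ds\;e^{-s(q^2+\mu^2+K)},\label{prop}
\end{eqnarray}
acted on by the Dirac operator in the case of a spinor. Here $\mu>0$ is the mass or an infrared regulator. On the mode $n$,
\begin{eqnarray}
K=-\partial_z^2+k^2+\epsilon\,\omega,\qquad \omega=\frac{|X|}{2\pi t},
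\end{eqnarray}
with $\epsilon=0$ for bosons and $\epsilon=\pm1$ for the two components of a spinor. For fields confined to a fixed point $K$ is absent. All other terms in the action are treated as vertices.

Our second result is the following. \emph{Consider any graph whose external lines are zero modes of the fields (\ref{fields}), the Higgs or the gauge bosons, at fixed Euclidean momenta. If it destroys $b$ units of baryon number and $\ell$ units of lepton number, its amplitude satisfies}
\begin{eqnarray}
|\mathcal A|\le C\,t^\kappa\,e^{-2\pi t\,S(b,\ell)},\label{bound}
\end{eqnarray}
\emph{where $C$ and $\kappa$ do not depend on $t$, and}
\begin{eqnarray}
S(b,\ell)&=&\min_{p\in\mathbb Z}\bigg\{\int_0^{1/3}|p-3by|\,dy\nonumber\\
&&+\int_{1/3}^{1/2}|p-\ell-3(b-\ell)y|\,dy\bigg\}.\label{S}
\end{eqnarray}
The constants depend on the graph, the external momenta, $\Lambda$, the masses and the six dimensional couplings, all of which are held fixed.

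The proof makes quantitative the picture of AS~\cite{AS}, in which a line pays a Yukawa factor for each slice that it crosses. Estimates of this type are due to Agmon~\cite{Agmon}. We first bound a single line and then use conservation laws to bound the graph. Below, $C$ and $\kappa$ may change from one inequality to the next.

On the covering cylinder $K$ is a harmonic oscillator. By Mehler's formula, the kernel of $e^{-sK}$ between points at which (\ref{k}) takes the values $k$ and $k'$ is $Pe^{-\mathcal E}$, with
\begin{eqnarray}
\mathcal E&=&\frac{(k+k')^2\tanh\omega s+(k-k')^2\coth\omega s}{4\omega},\nonumber\\
P^2&=&\frac{\omega\,e^{-2(1+\epsilon)\omega s}}{\pi(1-e^{-4\omega s})}
\le\frac1\pi\Big(\omega+\frac1{4s}\Big).\label{mehler}
\end{eqnarray}
For $X=0$ these become $\mathcal E=n^2s+(z-z')^2/4s$ and $P^2=1/(4\pi s)$. In both cases $\mathcal E$ is the least value of $\int_0^s(\dot z^2/4+k^2)\,ds'$ on paths between the two points. Since $\dot z^2/4+k^2\ge|k\dot z|$, we have
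\begin{eqnarray}
\mathcal E\ge2\pi t\int|k(y)|\,|dy| ,\label{agmon}
\end{eqnarray}
where the integral runs over the segment joining them. Each term of an external profile (\ref{modes}) has the same form, with bounded $P$ and $\mathcal E=k^2/2\omega$. It satisfies (\ref{agmon}) with equality on the segment from the centre of the Gaussian to the vertex. External bosons have $k=0$.

An orbifold propagator is a sum of the kernels (\ref{mehler}) over $n$ and over the images of one endpoint under (\ref{bc}). Neither these sums nor derivatives affect the exponent. Indeed, for $s\ge1/\Lambda^2$ the formulae above give $|k|,|\partial_z\mathcal E|\le C\sqrt{\mathcal E}$ at either endpoint, and the second derivatives of $\mathcal E$ are bounded. Any fixed number of covariant derivatives thus produces a factor of at most $C(1+\mathcal E)^\kappa$. We write
\begin{eqnarray}
(1+\mathcal E)^\kappa e^{-\mathcal E}\le C\,t^\kappa\,e^{-\mathcal E/2t}\,e^{-(1-1/t)\mathcal E}\label{split}
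\end{eqnarray}
and use the first exponential to control the sums.

For $X\neq0$ the pair $(k,k')$ runs over two shifted sublattices of $\mathbb Z^2$, and
\begin{eqnarray}
\mathcal E\ge\frac{\tanh(\omega/\Lambda^2)}{2\omega}(k^2+k'^2)\ge\frac{k^2+k'^2}{C}.
\end{eqnarray}
For $X=0$ the sum of $e^{-\mathcal E/2t}$ over $n$ contributes at most $C\sqrt t$. The sum over images contributes at most $C(1+\sqrt s)$, which is compensated by $P$. For an external line the sum is a single Gaussian series of fixed width. In every case
\begin{eqnarray}
\sum Pe^{-\mathcal E/2t}\le C\,t,\label{sum}
\end{eqnarray}
uniformly in $s$ and in the positions of the vertices.

Now place all vertices in the region $0\le y\le1/2$, and choose one term from each line. Orient the line and fold its segment into this region using (\ref{bc}). The result is a path carrying a fixed charge $X$ and an integer $n$. The integer changes only on reflection, to $-n$ at $y=0$ and to $X-n$ at $y=1/2$. Neither change alters $|k|$, so (\ref{agmon}) holds along the folded path. The path of an incoming quark starts at $y=0$ with $(X,n)=(1,0)$. That of an incoming lepton starts at $y=1/3$ with $(X,n)=(-3,-1)$.

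Each bulk vertex conserves $X$, and its integral over $\theta$ vanishes unless it also conserves $n$. The net flows of $X$ and $n$ through a slice of constant $y$ are therefore independent of $y$, except for a jump of $(-3\ell,-\ell)$ at $y=1/3$. The vertices at $y=0$ conserve $X$, though not $n$. Hence the flows are $(3b,p)$ for $y<1/3$ and $(3b-3\ell,p-\ell)$ for $y>1/3$, for some integer $p$.

By (\ref{k}), the net flow of $k$ is the quantity whose modulus appears in (\ref{S}). The sum of $|k|$ over all crossings of the slice is at least this modulus. Integrating over $y$ and using (\ref{agmon}), we find
\begin{eqnarray}
\sum_{\rm lines}\mathcal E\ge2\pi t\,S(b,\ell)
\end{eqnarray}
for every surviving term and every position of the vertices. The last factors in (\ref{split}) thus multiply to at most $e^{2\pi S}e^{-2\pi tS}$. The sums (\ref{sum}) and the volume integrals give a power of $t$. Each $s$ integral leaves a factor $e^{-(q^2+\mu^2)/\Lambda^2}/(q^2+\mu^2)$, so the four dimensional loop integrals converge, with a bound independent of $t$. This proves (\ref{bound}).

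The first integral in (\ref{S}) equals $\frac13\int_0^1|p-bx|\,dx$. For $|b|=1$ it is at least $1/6$, because $p$ is an integer. For $|b|\ge2$ it is at least $|b|/12\ge1/6$. Thus \emph{every baryon number violating amplitude is at most $Ct^\kappa e^{-\pi t/3}$}. In the three cases of most interest the minimum is reached at $p=1$, and the exponential factors are
\begin{align}
p\rightarrow e^+\pi^0:&& S(1,1)&=\tfrac16, && e^{-\pi t/3},\nonumber\\
n\rightarrow e^-\pi^+:&& S(1,-1)&=\tfrac14, && e^{-\pi t/2},\nonumber\\
n\rightarrow\bar n:&& S(2,0)&=\tfrac5{12}, && e^{-5\pi t/6}.
\end{align}
The last two rely on breaking $B-L$ far from the quarks, a device which AS proposed for neutrino masses~\cite{AS}. Proton longevity does not. If $B-L$ is also broken by even units at $y=0$, then $b$ in (\ref{S}) is replaced by an integer of the same parity. For nucleon decay this integer is odd, and the bound $Ct^\kappa e^{-\pi t/3}$ stands.

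The exponent $\pi t/3$ cannot be improved. At the fixed point $\theta=y=0$ the operator
\begin{eqnarray}
\frac{c}{\Lambda^7}\,(Q^\uparrow Q^\uparrow)(Q^\uparrow\mathcal D_zL^\downarrow)
\end{eqnarray}
is gauge invariant and even. There $\psi_q=\mathcal N_q$ and $\partial_z\psi_l=2\mathcal N_le^{-\pi t/3}$, up to relative corrections of order $e^{-\pi t}$. Restoring $R$, the coefficient of $QQQL$ in four dimensions is
\begin{eqnarray}
\frac{c}{\Lambda^2}\,\frac{(3/4)^{1/4}}{\pi^4\,t\,(\Lambda R)^5}\;e^{-\pi t/3}.\label{coef}
\end{eqnarray}
No selection rule forbids the decay, and its slowness is due to the separation (\ref{positions}).

Three comments should be made. First, the required aspect ratio is moderate. For $t=40$ and $\Lambda=1/R=400$~TeV the coefficient (\ref{coef}) is about $c/(3\times10^{16}~{\rm GeV})^2$, and the first Kaluza-Klein gauge bosons lie at $1/(tR)=10$~TeV. These numbers are only indicative. Each gauge field has about $t$ modes below $1/R$, so the theory nears strong coupling there and $\Lambda R$ cannot be large. The AS model is likewise on the edge of strong coupling at its cut-off~\cite{AS}.

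Second, the postulate about delocalised fermions is no longer needed, since (\ref{bound}) allows extra bulk fields of any mass. Whatever carries baryon number away from the quarks must also carry $X$, and so feels the flux. The discrete input which remains is the chirality assignment in $(a)$. For the other assignment of~\cite{DP} the second right-hand side in (\ref{two}) becomes $+\nu$, which gives $m=0$ and no separation.

Third, (\ref{bound}) holds graph by graph, and we have not summed the series. Powers of $t$ may exponentiate. For example, a term linear in the field strength at a fixed point~\cite{LNZ} draws some flux into that point, and should shift the exponent by a corresponding fraction. As in five dimensional models, the size and shape of the compact space are inputs. We have not addressed flavour, neutrino masses, the masses of the axion-like zero modes of $\mathcal B$, or global anomalies beyond the condition of~\cite{DP}.

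To summarise, no internal symmetry can enforce quark-lepton separation by a singlet kink in five dimensions unless the non-abelian gauge group is enlarged, as in (\ref{cmm}). With a short sixth dimension and the fields (\ref{fields}), gauged $B-L$ suffices. The observed chiralities then require one unit of flux, and the charges $1$ and $-3$ put the quarks at $y=0$ and the leptons at $y=1/3$. Up to powers of $t$, proton decay amplitudes are suppressed by $e^{-\pi t/3}$ at every order, whatever the signs and flavour structure of the couplings.

\end{document}
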